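\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\shuf}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title[Decomposing the noncommutative harmonics]{The irreducible decomposition of the noncommutative harmonics}
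\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briand, Rosas and Zabrocki obtained signed formulas for the graded Frobenius characteristics of the two spaces of noncommutative harmonics of $\Sn$ and of the enveloping algebra of the derived free Lie algebra. We write each of these spaces as a direct sum of explicit irreducible submodules, indexed by vacillating tableaux. The construction applies to every complex reflection group, and to every finite group whose commutative harmonics have been decomposed. A second rule, in terms of words, extends the Lusztig--Stanley formula and gives the restriction from $GL_n$ to $\Sn$ of every ribbon Schur module.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Chevalley \cite{C}, the graded character of the harmonic polynomials of $\Sn$ is that of the polynomial ring multiplied by $(q;q)_n=(1-q)(1-q^2)\cdots(1-q^n)$. This product has signs. The formula of Lusztig and Stanley \cite{St} removes them: the irreducible components of degree $k$ are counted by the standard tableaux with major index $k$.

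In noncommuting variables there are two spaces of harmonics, $MHar_n$ and $NCHar_n$, both defined by Bergeron, Reutenauer, Rosas and Zabrocki \cite{BRRZ}. Put $\{q;q\}_d=(1-q)(1-2q)\cdots(1-dq)$. Briand, Rosas and Zabrocki \cite[Lemma 2 and Theorem 3]{BRZ} showed that the free associative algebra has graded Frobenius characteristic $F_n=\sum_{d=0}^n q^d h_{(n-d,1^d)}/\{q;q\}_d$, and that
\begin{equation}\label{old}
\begin{aligned}
\Frob(MHar_n)&=(q;q)_n\,F_n,\\
\Frob(NCHar_n)&=\Big(\sum_{d=0}^n\frac{q^d}{\{q;q\}_d}\Big)^{-1}F_n .
\end{aligned}
\end{equation}
The sum being inverted is the Hilbert series of the noncommutative invariants. They found a similar expression for the enveloping algebra $\A'$ of the derived free Lie algebra. These formulas involve cancellation, and they do not locate the irreducible submodules.

Positive results are known for related spaces. Multiplicities in the whole tensor algebra count walks in the McKay graph \cite{CG,BM}, and for $\Sn$ Bergeron-Brlek, Hohlweg and Zabrocki \cite{BHZ} expressed them by words in a Cayley graph. Bergeron and Lauve \cite{BL} constructed an explicit space whose Hilbert series is the coefficient of $s_{(n)}$ in the first line of \eqref{old}.

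Here we treat all the irreducible representations, and we construct the submodules themselves. Theorem \ref{main} decomposes both spaces of harmonics for every complex reflection group, and Corollary \ref{symcase} is the resulting cancellation-free form of \eqref{old}. Theorem \ref{theta} gives an orthogonal decomposition of $\A'$ into irreducible $GL_n$--modules, by a product formula. From it we obtain the decomposition of $\A'$ under any finite group, and we remove the reflection hypothesis, taking the commutative harmonics as input (Theorem \ref{general}). The last section computes the multiplicities in a finer grading of $MHar_n$, by a rule that contains the Lusztig--Stanley formula (Theorem \ref{words}).

We now fix notation. Let $n\ge2$, let $V=\CC^n$ have orthonormal basis $x_1,\dots,x_n$, and put
\[
T=\CC\langle x_1,\dots,x_n\rangle,\qquad S=\CC[x_1,\dots,x_n].
\]
The monomials of $T$ are declared orthonormal. We write $T_k$, $S_k$, $\A'_k$ for the components of degree $k$, and a subscript $+$ for the part of positive degree. Let $\ab:T\to S$ be the map that lets the variables commute, and $\varphi:S\to T$ the symmetrization, normalized so that $\ab\circ\varphi$ is the identity.

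The \emph{twisted derivative} $d_i$ is the adjoint of $f\mapsto x_if$. The \emph{Hausdorff derivative} $\partial_i$ is the derivation with $\partial_ix_j=\delta_{ij}$; it is the adjoint of the shuffle $f\mapsto f\shuf x_i$. The subalgebra $\A'=\bigcap_i\ker\partial_i$ is the enveloping algebra of $\LL'=[\LL,\LL]$, where $\LL\subset T$ is the free Lie algebra \cite[1.6.5]{R}. For a finite group $G$ of unitary transformations of $V$, set
\begin{align*}
MHar_G&=\{f\in T:\ \bar p(\partial)f=0\text{ for all }p\in T^G_+\},\\
NCHar_G&=\{f\in T:\ \bar p(d)f=0\text{ for all }p\in T^G_+\},\\
\HH_G&=\{f\in S:\ \bar p(\partial)f=0\text{ for all }p\in S^G_+\},
\end{align*}
where the bar conjugates coefficients. When $G=\Sn$ permutes the variables we write $MHar_n$, $NCHar_n$, $\HH_n$. In that case all our constructions can be carried out over $\QQ$.

If $G$ is generated by complex reflections, the Chevalley--Shephard--Todd theorem says that $S^G$ is a polynomial algebra on $n$ homogeneous generators and that multiplication $S^G\otimes\HH_G\to S$ is bijective \cite{C,LT}. We also need the following result.

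\begin{prop}[Drensky \cite{D}; see {\cite[Proposition 9]{BRZ}}]\label{drensky}
The map $\Phi:S\otimes\A'\to T$ given by $\Phi(f\otimes a)=\varphi(f)a$ is an isomorphism of graded $GL(V)$--modules.
\end{prop}

We have $\partial_i\varphi(f)=\varphi(\partial_if)$, as one checks on powers of linear forms. Thus $\Phi$ carries $\partial_i\otimes1$ to $\partial_i$. Since $\ab(T^G)=S^G$, it follows that for every $G$
\begin{equation}\label{HA}
MHar_G=\Phi(\HH_G\otimes\A').
\end{equation}

\section{The irreducible components of the noncommutative harmonics}

In this section we attach a submodule of $T$ to each walk in the McKay graph, and then select the walks that account for the harmonics.

Fix representatives of the irreducible unitary $G$--modules. For each of them fix an orthogonal decomposition
\[
U\otimes V=\bigoplus_{e:U\to U'}\iota_e(U'),
\]
where $U'$ is irreducible and $\iota_e:U'\to U\otimes V$ is an injective $G$--map. The symbols $e$ are the edges of the \emph{McKay graph}. A walk $\gamma$ of length $|\gamma|=k$ from $U$ to $U'$ defines a map $\iota_\gamma:U'\to U\otimes T_k$ by $\iota_{\emptyset}=1$ and $\iota_{\gamma e}=(\iota_\gamma\otimes1)\iota_e$. Let $M_\gamma$ be its image. By Schur's lemma $\iota_\gamma$ is a multiple of an isometry, so induction gives an orthogonal decomposition
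\[
U\otimes T=\bigoplus_{\gamma\text{ starting at }U}M_\gamma .
\]

Unless we say otherwise, walks start at the trivial module $\CC$, so that $M_\gamma\subset T$. A \emph{loop} is a nonempty walk that ends at $\CC$. It is \emph{primitive} if no proper prefix is a loop. For a loop $\ell$ put $y_\ell=\iota_\ell(1)$. Then
\begin{equation}\label{concat}
\iota_{\ell\gamma}(u)=y_\ell\,\iota_\gamma(u),\qquad M_{\ell\gamma}=y_\ell M_\gamma .
\end{equation}
The $y_\ell$ form a basis of $T^G_+$, and by \eqref{concat} those with $\ell$ primitive generate $T^G$. Their commutative images therefore generate $S^G$.

Suppose that $G$ is a reflection group. Extracting a basis of $S^G_+/(S^G_+)^2$, we find primitive loops $\ell_1,\dots,\ell_n$ such that, with $y_i=y_{\ell_i}$, the polynomials $\ab(y_1),\dots,\ab(y_n)$ freely generate $S^G$. We call $\ell_1,\dots,\ell_n$ \emph{basic loops}.

\begin{lem}[Expansion in the basic loops]\label{expand}
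Every $f\in T$ has a unique expression as a finite sum
\[
f=\sum_{\alpha\in\NN^n}y^\alpha f_\alpha,\qquad y^\alpha=y_1^{\alpha_1}\cdots y_n^{\alpha_n},\quad f_\alpha\in MHar_G .
\]
\end{lem}

\begin{proof}
Let $I_m=\Phi(S\otimes\A'_{\ge m})$. The map $\ab$ commutes with the $\partial_i$, so it kills $\A'_+$. Hence $\ker\ab=I_1$. As $\A'$ is a subalgebra, for $u\in T$ and $a\in\A'_m$ we obtain
\[
ua-\varphi(\ab u)a\in I_1a\subset I_{m+1}.
\]
In particular $y^\alpha\varphi(h)a\equiv\Phi(\ab(y^\alpha)h\otimes a)$ modulo $I_{m+1}$. Let $h$ and $a$ run through homogeneous bases of $\HH_G$ and $\A'$. The right sides form a basis of $T$ adapted to the $I_m$, by the Chevalley--Shephard--Todd theorem and Proposition \ref{drensky}. In each degree the left sides are unitriangularly related to them, so they also form a basis. Now apply \eqref{HA}.
\end{proof}

For $0\le i\le n$ let $\Pi_if$ be the sum of the terms $y^\alpha f_\alpha$ with $\alpha_1=\dots=\alpha_i=0$. This is a graded $G$--equivariant projection. We have $\Pi_0=1$, and $\Pi_n$ has image $MHar_G$.

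For a walk $\gamma$, let $\run(\gamma)$ be the largest $r\ge0$ for which one can write
\[
\gamma=\ell_{j_1}\ell_{j_2}\cdots\ell_{j_r}\gamma',\qquad n\ge j_1>j_2>\dots>j_r\ge1 .
\]
No primitive loop is a prefix of another, so $\gamma$ determines the indices and $\gamma'$. When $r=\run(\gamma)$ is even, define
\begin{equation}\label{Ngamma}
N_\gamma=\Pi_n\,(y_{j_1}y_{j_2}\Pi_{j_2-1})(y_{j_3}y_{j_4}\Pi_{j_4-1})\cdots(y_{j_{r-1}}y_{j_r}\Pi_{j_r-1})\,M_{\gamma'},
\end{equation}
where the $y_j$ act by left multiplication. For $r=0$ this is $\Pi_nM_\gamma$.

\begin{thm}[The irreducible components of the noncommutative harmonics]\label{main}
For every finite group $G$,
\[
NCHar_G=\bigoplus_{\text{no prefix of $\gamma$ is a loop}}M_\gamma .
\]
For every complex reflection group $G$,
\[
MHar_G=\bigoplus_{\run(\gamma)\text{ even}}N_\gamma .
\]
In both sums the summand indexed by $\gamma$ is homogeneous of degree $|\gamma|$ and is isomorphic to the irreducible module at which $\gamma$ ends.
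\end{thm}

\begin{proof}
The operator $\bar p(d)$ is adjoint to left multiplication by the reversal of $p$, and reversal preserves $T^G_+$. So $NCHar_G$ is the orthogonal complement of $T^G_+T$. By \eqref{concat}, $T^G_+T$ is the sum of the $M_\gamma$ such that $\gamma$ begins with a loop. This proves the first formula.

For the second, put $L_i=\Pi_iT$. Sorting the $y^\alpha$ by their first factor gives
\begin{equation}\label{kernel}
T=L_i\oplus\ker\Pi_i,\qquad \ker\Pi_i=\bigoplus_{j\le i}y_jL_{j-1}.
\end{equation}
Let $K_i$ be the sum of the $M_\gamma$ such that $\gamma$ begins with none of $\ell_1,\dots,\ell_i$. By \eqref{concat}, $T=K_i\oplus\bigoplus_{j\le i}y_jT$. In the term $y_jT$ substitute \eqref{kernel} with $j-1$ in place of $i$. Left multiplication by $y_j$ is injective, so
\[
T=K_i\oplus\bigoplus_{l<j\le i}y_jy_lL_{l-1}\oplus\bigoplus_{j\le i}y_jL_{j-1}.
\]
The last sum is $\ker\Pi_i$. Therefore $\Pi_i$ restricts to an isomorphism
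\begin{equation}\label{step}
K_i\oplus\bigoplus_{l<j\le i}y_jy_lL_{l-1}\ \xrightarrow{\ \sim\ }\ L_i .
\end{equation}

Define $\run_i$ like $\run$, using only $\ell_1,\dots,\ell_i$, and let $\Gamma_i$ be the set of walks with $\run_i$ even. For $\gamma\in\Gamma_i$ define $N^{(i)}_\gamma$ by \eqref{Ngamma}, with $\run_i$ and $\Pi_i$ in place of $\run$ and $\Pi_n$. The set $\Gamma_i$ is the disjoint union of the set of walks indexing $K_i$ and of the sets $\ell_j\ell_l\Gamma_{l-1}$ with $l<j\le i$. On these subsets we have respectively
\[
N^{(i)}_\gamma=\Pi_iM_\gamma,\qquad N^{(i)}_{\ell_j\ell_l\gamma}=\Pi_i\,y_jy_l\,N^{(l-1)}_\gamma .
\]
By \eqref{step} and induction on $i$, starting from $L_0=K_0=T$, we conclude that $L_i=\bigoplus_{\gamma\in\Gamma_i}N^{(i)}_\gamma$ and that $N^{(i)}_\gamma\simeq M_\gamma$ as graded modules. The case $i=n$ is the theorem.
\end{proof}

For the symmetric group all the choices can be made explicit. Let $U^\la$ be the irreducible module indexed by $\la$. Tensoring with $V$ amounts to restricting to $\mathfrak S_{n-1}$ and inducing back. By the branching rule, the edges from $\la$ to $\mu$ correspond to the partitions $\nu\vdash n-1$ contained in both. We take
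\[
\iota_{\la,\nu,\mu}(u)=\sum_{a=1}^n g_a\,\rho(g_a^{-1}u)\otimes x_a ,
\]
where $g_a$ is any permutation with $g_a(n)=a$, and $\rho:U^\mu\to U^\la$ is the $\mathfrak S_{n-1}$--map with image $U^\nu$, unique up to a scalar. Different $\nu$ give orthogonal images, since the components $U^\nu$ of $U^\la$ are orthogonal.

A walk is now a \emph{vacillating tableau}: it starts at the shape $(n)$, and each step removes a box and then adds a box. Let $\sh(\gamma)$ be its final shape. Let $\ell_i$ be the loop of length $i$ in which every removal produces $(n-1)$ and every addition except the last produces $(n-1,1)$.

\begin{cor}[The Schur expansion of the noncommutative harmonics]\label{symcase}
The loops $\ell_1,\dots,\ell_n$ are basic for $\Sn$. Consequently, with sums over vacillating tableaux,
\begin{align*}
\Frob(MHar_n)&=\sum_{\run(\gamma)\text{ even}}q^{|\gamma|}s_{\sh(\gamma)},\\
\Frob(NCHar_n)&=\sum_{\gamma\text{ never returns to }(n)}q^{|\gamma|}s_{\sh(\gamma)} .
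\end{align*}
\end{cor}

\begin{proof}
Regard the matrix $X=\mathrm{diag}(x_1,\dots,x_n)$ as an $\Sn$--map $\CC^n\to\CC^n\otimes V$. The coefficient of $x_n$ takes values in the $\mathfrak S_{n-1}$--invariants. Hence the four blocks of $X$ relative to $\CC^n=U^{(n)}\oplus U^{(n-1,1)}$, which are all nonzero, are multiples of the four edge maps with $\nu=(n-1)$. Let $\mathsf P$ be the orthogonal projection onto $U^{(n)}$. Up to a nonzero scalar,
\[
y_i\,\mathsf P=\mathsf PX\big((1-\mathsf P)X\big)^{i-1}\mathsf P .
\]
With $p_m=\sum_ax_a^m\in T$ we have $\mathsf PX^m\mathsf P=(p_m/n)\mathsf P$. Expanding gives a sum over the compositions of $i$:
\[
y_i=\sum_{i_1+\dots+i_s=i}(-1)^{s-1}n^{-s}p_{i_1}\cdots p_{i_s}.
\]
Thus $\ab(y_1),\dots,\ab(y_n)$ are triangularly related to the first $n$ power sums, and they freely generate $S^{\Sn}$.
\end{proof}

The formulas \eqref{old} follow by counting. The walks with $\run(\gamma)\ge r$ have generating function $e_r(q,q^2,\dots,q^n)F_n$, and the alternating sum over $r$ is $(q;q)_nF_n$. Cutting a walk at its last visit to $(n)$ gives the second formula.

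For example, when $n=3$ there are five loops of length $3$. The loops $\ell_1\ell_1\ell_1$, $\ell_1\ell_2$ and $\ell_3$ have $\run=1$, the loop $\ell_2\ell_1$ has $\run=2$, and the primitive loop through $\nu=(1,1)$ has $\run=0$. So $MHar_3$ has two trivial components in degree $3$.

\section{The enveloping algebra $\A'$ and the harmonics of an arbitrary finite group}

The character of $\A'$ is a sum of Schur functions over desarrangement tableaux \cite[Corollary 7]{BRZ}, which go back to D\'esarm\'enien and Wachs \cite{DW}. We construct a submodule of $\A'$ for each such tableau. We then restrict to a finite group.

Let $\mathfrak S_k$ act on $T_k$ by permuting places. Define operators on $T_k$ by
\[
B_k(ux_i)=u\shuf x_i,\qquad J_k=\sum_{m<k}(m\ k),\qquad \theta_k=1-B_k(k+J_k)^{-1}.
\]
The inverse exists because $J_k$ has norm at most $k-1$. All three operators come from $\QQ\mathfrak S_k$, and on longer words we let them act on the first $k$ letters. Likewise $\eps_j$ is the orthogonal projection that antisymmetrizes the first $j$ letters. We put $\eps_0=1$, and $\eps_j=0$ on $T_k$ when $j>k$. We identify $\Lambda^jV$ with $\eps_jT_j$.

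We use Schur--Weyl duality together with Young's seminormal form \cite{OV}. They give an orthogonal decomposition $T_k=\bigoplus_QT_Q$, over the standard tableaux $Q$ with $k$ boxes and at most $n$ rows. The space $T_Q$ is an irreducible $GL(V)$--module with character $s_{\sh(Q)}$. On it $J_m$ acts as the content $\ct_m(Q)$, the column index minus the row index of the entry $m$. Moreover $T_Q\subset T_{Q'}V$, where $Q'$ is $Q$ without the entry $k$.

Let $j(Q)$ be the largest $j\ge0$ such that $1,\dots,j$ lie in the first column. On $T_Q$ the operator $\eps_j-\eps_{j+1}$ is the identity if $j=j(Q)$ and is zero otherwise. One calls $Q$ a \emph{desarrangement tableau} if $j(Q)$ is even. On $T_k$ define
\[
\Theta_j=\theta_k\theta_{k-1}\cdots\theta_{j+1}(\eps_j-\eps_{j+1})\quad(0\le j\le k),\qquad \Theta=\sum_{j\text{ even}}\Theta_j .
\]

\begin{thm}[An orthogonal decomposition of $\A'$]\label{theta}
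We have $\A'_k=\bigoplus_Q\Theta T_Q$, an orthogonal sum over the desarrangement tableaux with $k$ boxes and at most $n$ rows. For such a tableau, with $j=j(Q)$, and for $f\in T_Q$,
\[
\Theta f=\Big(1-\frac{B_k}{k+\ct_k(Q)}\Big)\cdots\Big(1-\frac{B_{j+1}}{j+1+\ct_{j+1}(Q)}\Big)f
\]
and
\[
\|\Theta f\|^2=\kappa_Q\|f\|^2,\qquad \kappa_Q=\prod_{m=j+1}^k\Big(1-\frac1{m+\ct_m(Q)}\Big)>0 .
\]
\end{thm}

The proof rests on the next lemma. The commutation relation \eqref{comm} used in it is due to Dieker and Saliola \cite{DS}; its connection with the Jucys--Murphy elements $J_k$ is developed in \cite{ABCCL}.

\begin{lem}\label{onestep}
If $\xi,\eta\in\A'_{k-1}V$, then $\theta_k\xi\in\A'_k$ and
\[
\langle\theta_k\xi,\theta_k\eta\rangle=\big\langle\xi-(k+J_k)^{-1}\xi,\ \eta\big\rangle .
\]
\end{lem}

\begin{proof}
The adjoint of $B_k$ is $B_k^*f=\sum_j(\partial_jf)x_j$. So $\ker B_k^*=\A'_k$, and $B_k^*$ is the identity on $\A'_{k-1}V$. Let $E_{ij}$ be the derivation that sends $x_j$ to $x_i$ and the other variables to $0$. For a word $u$ of length $k-1$,
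\begin{equation}\label{comm}
\partial_j(u\shuf x_i)=k\,\delta_{ij}u+(\partial_ju)\shuf x_i+E_{ij}u .
\end{equation}
Indeed, deleting the inserted letter gives the first term. If instead a letter $x_j$ of $u$ is deleted, the two insertion slots next to it merge. Each slot of the shorter word is then used once, and the merged slot once more, which gives the other two terms.

Write $\xi=\sum_ia_ix_i$ with $a_i\in\A'_{k-1}$. Then $J_k\xi=\sum_{i,j}(E_{ij}a_i)x_j$. As $\A'$ is a $GL(V)$--module it is stable under the $E_{ij}$. Hence $\A'_{k-1}V$ is stable under $J_k$ and under $R=(k+J_k)^{-1}$. By \eqref{comm}, $B_k^*B_k=k+J_k$ on this space, so
\[
B_k^*\theta_k\xi=\xi-(k+J_k)R\xi=0 .
\]
Thus $\theta_k\xi$ lies in $\A'_k$ and is orthogonal to the image of $B_k$. It follows that
\[
\langle\theta_k\xi,\theta_k\eta\rangle=\langle\theta_k\xi,\eta\rangle
=\langle\xi,\eta\rangle-\langle R\xi,B_k^*\eta\rangle=\langle\xi-R\xi,\eta\rangle .\qedhere
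\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{theta})]
The operator $J_m$ commutes with $\mathfrak S_{m-1}$, hence with $\theta_l$ for $l<m$. This gives the product formula. If $m>j(Q)$ then $\ct_m(Q)\ge2-m$, since content $1-m$ would force $1,\dots,m$ into the first column. So $\kappa_Q>0$.

We show by induction on $k$ that for desarrangement tableaux $Q,R$ and for $f\in T_Q$, $g\in T_R$,
\[
\Theta f\in\A'_k,\qquad\langle\Theta f,\Theta g\rangle=\kappa_Q\langle f,g\rangle .
\]
This is clear for $k=0$. If $Q$ is a single column, then $k$ is even, $\Theta f=f$, and $\partial_if=\sum_{m=1}^k(-1)^{m-1}d_if=0$. Otherwise $Q'$ is a desarrangement tableau with $j(Q')=j(Q)$, and $\Theta f=\theta_k\xi$ with $\xi=(\Theta\otimes1)f$. By induction $\xi\in\A'_{k-1}V$, so $\Theta f\in\A'_k$ by Lemma \ref{onestep}.

If neither $Q$ nor $R$ is a column, put $\eta=(\Theta\otimes1)g$. Then $J_k\xi=\ct_k(Q)\xi$, and $\langle\xi,\eta\rangle=\kappa_{Q'}\langle f,g\rangle$ by induction. Lemma \ref{onestep} gives the required scalar product. If both are columns there is nothing to prove. If exactly one is a column, both scalar products vanish, because $\Theta$ preserves the $GL(V)$--isotypic components.

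So $\Theta$ embeds the sum of the $T_Q$ with $j(Q)$ even into $\A'_k$, with orthogonal images. This sum has dimension
\[
\sum_{j\text{ even}}\operatorname{tr}(\eps_j-\eps_{j+1})=\sum_{j=0}^k(-1)^j\binom njn^{k-j}=[q^k]\,\frac{(1-q)^n}{1-nq},
\]
which is $\dim\A'_k$ by Proposition \ref{drensky}.
\end{proof}

The space $\A'_k$ is also the kernel of the random-to-random operator $B_kB_k^*$. Dieker and Saliola \cite{DS} construct all eigenvectors of this operator from bases of its kernels on the irreducible modules. Theorem \ref{theta}, with $n\ge k$, provides such bases in closed form: apply $\Theta$ to the seminormal vectors indexed by desarrangement tableaux.

We return to a finite group $G$, and consider walks that start at an arbitrary irreducible module $U$. Place permutations act on the second factor of $U\otimes T$. A system of \emph{exterior walks} from $U$ consists of sets $\EE_j$ of walks of length $j$, with $\EE_0=\{\emptyset\}$ and with $\EE_{j+1}$ contained in the set $\EE_j^+$ of one-step extensions of walks of $\EE_j$, such that for all $j\ge0$:
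\begin{enumerate}
\item[(i)] $\eps_j$ maps $\bigoplus_{\gamma\in\EE_j}M_\gamma$ bijectively onto $U\otimes\Lambda^jV$;
\item[(ii)] $\eps_j-\eps_{j+1}$ maps $\bigoplus_{\gamma\in\EE_j^+\setminus\EE_{j+1}}M_\gamma$ bijectively onto $U\otimes(\eps_j-\eps_{j+1})T_{j+1}$.
\end{enumerate}
Such a system is finite, since $\EE_j$ is empty for $j>n$.

For $\Sn$ and $0\le j<n$, let $\eta_j$ be the walk through $(n),(n-1,1),\dots,(n-j,1^j)$. The shapes of size $n-1$ in it are forced.

\begin{lem}\label{exterior}
A system of exterior walks exists for every $G$ and $U$. For $G=\Sn$ and $U$ trivial, the walks $\eta_j$ and $\ell_1\eta_j$ with $0\le j<n$ form one.
\end{lem}

\begin{proof}
Suppose that $\EE_j$ satisfies (i). Then $\eps_j$ is a bijection from $\bigoplus_{\gamma\in\EE_j^+}M_\gamma$ onto
\[
U\otimes\Lambda^jV\otimes V=\big(U\otimes\Lambda^{j+1}V\big)\oplus\big(U\otimes(\eps_j-\eps_{j+1})T_{j+1}\big),
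\]
and its two components are $\eps_{j+1}$ and $\eps_j-\eps_{j+1}$. Apply $\operatorname{Hom}_G(U',-)$ for an irreducible $U'$. We get an invertible matrix whose columns are indexed by the walks of $\EE_j^+$ ending at $U'$, and whose rows fall into two blocks. By Laplace expansion along the first block, some set of columns has a nonzero minor there and a nonzero complementary minor in the second block. Let $\EE_{j+1}$ be the union of these sets over all $U'$. Then (ii) holds for $j$ and (i) holds for $j+1$.

For $\Sn$ write $V=\CC p_1\oplus V_0$, where $V_0\simeq U^{(n-1,1)}$. Recall that $\Lambda^jV_0\simeq U^{(n-j,1^j)}$. A walk of length $j$ that ends at this shape must move a box out of the first row at every step, so it is $\eta_j$. Hence $M_{\eta_j}=\Lambda^jV_0$ and $M_{\ell_1\eta_j}=p_1\Lambda^jV_0$. Since $\Lambda^jV=\Lambda^jV_0\oplus(p_1\wedge\Lambda^{j-1}V_0)$, condition (i) holds.

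The module $\Lambda^jV$ is multiplicity free. So the spaces $\eps_jM_\gamma$ with $\gamma\in\EE_j$ are orthogonal, and $\eps_j$ is a multiple of an isometry on each such $M_\gamma$. Therefore the $\eps_jM_\gamma$ with $\gamma\in\EE_j^+$ decompose $\Lambda^jV\otimes V$ orthogonally. Let $Y$ be the sum of those with $\gamma\in\EE_{j+1}$, and $Y'$ the sum of the others. A vector of $Y'\cap\Lambda^{j+1}V$ is orthogonal to $Y$, hence to $\eps_{j+1}Y=\Lambda^{j+1}V$, hence is zero. Thus $1-\eps_{j+1}$ is injective on $Y'$, and (ii) follows by comparing dimensions.
\end{proof}

Fix a system of exterior walks from each $U$. Let $\ext(\gamma)$ be the length of the longest prefix of $\gamma$ that is exterior.

\begin{thm}[The irreducible components for an arbitrary finite group]\label{general}
For every irreducible $G$--module $U$,
\[
U\otimes\A'=\bigoplus_{\substack{\gamma\text{ starting at }U\\ \ext(\gamma)\text{ even}}}\Theta_{\ext(\gamma)}M_\gamma ,
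\]
and the summand indexed by $\gamma$ is isomorphic to $M_\gamma$. Trivial $U$ gives a decomposition of $\A'$. If $\HH_G=U_1\oplus\dots\oplus U_s$ with the $U_i$ homogeneous and irreducible, then
\[
MHar_G=\bigoplus_{i=1}^s\ \bigoplus_{\substack{\gamma\text{ starting at }U_i\\ \ext(\gamma)\text{ even}}}\Phi\big(\Theta_{\ext(\gamma)}M_\gamma\big).
\]
\end{thm}

\begin{proof}
For $0\le j\le k$, the operator $\eps_j-\eps_{j+1}$ maps the sum of the $M_\gamma$ with $|\gamma|=k$ and $\ext(\gamma)=j$ bijectively onto
\[
U\otimes(\eps_j-\eps_{j+1})T_k=U\otimes\bigoplus_{j(Q)=j}T_Q .
\]
For $j=k$ this is (i), and for $j<k$ it is (ii) tensored with $T_{k-j-1}$. Sum over even $j$ and apply Theorem \ref{theta}, noting that $\Theta(\eps_j-\eps_{j+1})=\Theta_j$ for such $j$. The last assertion follows from \eqref{HA}.
\end{proof}

In particular we obtain a positive form of \cite[Theorem 8]{BRZ}.

\begin{cor}[The Schur expansion of $\A'$]
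As an $\Sn$--module, $\A'$ has graded Frobenius characteristic $\sum_\gamma q^{|\gamma|}s_{\sh(\gamma)}$. The sum is over the vacillating tableaux whose longest prefix of the form $\eta_j$ or $\ell_1\eta_j$ has even length.
\end{cor}

\section{A noncommutative Lusztig--Stanley formula}

From now on $G=\Sn$. The commutators give $MHar_n$ a grading finer than the degree. In this section we find the multiplicities in each of its components. The argument works with characters and, unlike the preceding ones, does not produce submodules.

By the Shirshov--Witt theorem \cite[Chapter 2]{R}, the Lie algebra $\LL'$ is free on any graded complement $W=\bigoplus_{k\ge2}W_k$ of $[\LL',\LL']$. We take $W$ stable under $GL(V)$. Then $\A'$ is the tensor algebra on $W$. By Proposition \ref{drensky} the character of $W$ is $1-(1-h_1)\sum_{k\ge0}h_k$, so $W_k$ has character $h_1h_{k-1}-h_k=s_{(k-1,1)}$. If $\HH_{n,d}$ is the part of $\HH_n$ of degree $d$, then \eqref{HA} becomes
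\begin{equation}\label{fine}
MHar_n=\bigoplus_{d,m\ge0}\ \bigoplus_{k_1,\dots,k_m\ge2}\varphi(\HH_{n,d})\,W_{k_1}\cdots W_{k_m},
\end{equation}
and each product is isomorphic to the tensor product of its factors.

Write permutations as lists, and let $c_i$ be the cycle $i,1,2,\dots,i-1,i+1,\dots,n$. Thus $\pi c_i$ is obtained from $\pi$ by moving its $i$th entry to the front. For a word $w=w_1\cdots w_k$ in the alphabet $[n]=\{1,\dots,n\}$, put
\[
c_w=c_{w_1}\cdots c_{w_k},\qquad \Asc(w)=\{t: w_t<w_{t+1}\}.
\]
Let $P(\pi)$ be the Robinson--Schensted insertion tableau of $\pi$.

Call $w$ a \emph{hook} if $\Asc(w)=\{1\}$. Every word is uniquely a product $uv_1\cdots v_m$ of a weakly decreasing word $u$, possibly empty, and of $m\ge0$ hooks: the last hook must begin at the last ascent, and so on. This is Gessel's hook factorization \cite{Ge}. The \emph{type} of the word is $(|u|;|v_1|,\dots,|v_m|)$. We call the word \emph{harmonic} if each letter $i$ occurs fewer than $i$ times in $u$.

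\begin{thm}[The word rule for the noncommutative harmonics]\label{words}
Fix a standard tableau $P$ of shape $\la\vdash n$.
\begin{enumerate}
\item[(a)] The multiplicity of $U^\la$ in $\varphi(\HH_{n,d})W_{k_1}\cdots W_{k_m}$ is the number of harmonic words $w$ of type $(d;k_1,\dots,k_m)$ with $P(c_w)=P$.
\item[(b)] Its multiplicity in degree $k$ of $NCHar_n$ is the number of $w\in[n]^k$ with $P(c_w)=P$ such that $c_u\ne1$ for every nonempty prefix $u$ of $w$.
\end{enumerate}
\end{thm}

By \eqref{fine}, the harmonic words of all types count the components of $MHar_n$, and those with $d=0$ count the components of $\A'$.

We follow \cite{BHZ} in passing through the descent algebra. That paper treats the set of all words and its first returns to the identity, from which (b) follows quickly. For (a) we must also keep track of $\Asc(w)$.

For $D\subset[k-1]$ let $r_D=\sum_Q s_{\sh(Q)}$ be the ribbon Schur function, the sum being over the standard tableaux with $k$ boxes and descent set $D$. If $\alpha$ is the composition of $k$ with partial sums $D$, then $\sum_{D'\subset D}r_{D'}=h_\alpha$. Solomon's theorem \cite{So} says that the elements $R_D=\sum_{\Des\pi=D}\pi$, for $D\subset[n-1]$, span a subalgebra $\Sigma_n$ of $\QQ\Sn$, and that the linear map $\chi:R_D\mapsto r_D$ takes products to Kronecker products.

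Say that a set of words \emph{represents} a graded $\Sn$--module $M$ if the series $\sum_wq^{|w|}c_w$ over this set lies in $\Sigma_n[[q]]$ and is sent by $\chi$ to $\Frob(M)$. In that case the multiplicity of $U^\la$ in degree $k$ of $M$ is the number of words $w$ of length $k$ in the set with $P(c_w)=P$. Indeed, a permutation has the same descents as its recording tableau, so $R_D$ contains exactly $\langle r_D,s_\la\rangle$ permutations with insertion tableau $P$.

The next lemma is a form of the known factorization of $\sum_\pi q^{\maj\pi}\pi$ into sums of powers of cycles; see \cite{AR}. We include a direct proof.

\begin{lem}\label{decreasing}
The weakly decreasing words represent $S$. The harmonic ones among them represent $\HH_n$.
\end{lem}

\begin{proof}
Let $a\in\NN^n$ have sum $k$, and put $A_t=\{i:a_i\ge t\}$. Start with the list $1,2,\dots,n$. In round $t=1,2,\dots$, move the entries of $A_t$ to the front one at a time, largest first. Record the position from which each entry is taken. This gives a word $w\in[n]^k$, and the final list is $c_w$. After round $t$ the list consists of $A_t$, $A_{t-1}\setminus A_t$, \dots, $A_0\setminus A_1$, each in increasing order.

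Within a round, when an entry is taken from position $p$, the next entry to be moved stands to its left, so afterwards it has position at most $p$. The last entry moved in round $t$ is taken from a position at least $|A_t|$, and the first one in round $t+1$ from a position at most $|A_t|$. Hence $w$ is weakly decreasing. The word $w$ determines $a$, because $a_i$ is the number of times that $i$ is moved. There are $\binom{n+k-1}{k}$ vectors $a$ and as many weakly decreasing words, so $a\mapsto w$ is a bijection.

Let $a$ run through an $\Sn$--orbit, and let $\alpha$ list the sizes of its nonempty level sets, from the highest level down. Then $c_w$ runs once through the permutations whose descents are among the partial sums of $\alpha$. Their sum lies in $\Sigma_n$, and $\chi$ sends it to $h_\alpha$. This is the Frobenius characteristic of the span of the monomials $x^a$ in the orbit, which proves the first claim.

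Since $c_i^i=1$, we have $\sum_{m\ge0}q^mc_i^m=(1-q^i)^{-1}\sum_{m<i}q^mc_i^m$. The weakly decreasing words are the words $n^{m_n}\cdots1^{m_1}$. So keeping only the harmonic ones multiplies their series by $(q;q)_n$. The second claim now follows from Chevalley's theorem.
\end{proof}

\begin{thm}[The restriction of ribbon Schur modules]\label{ribbon}
Let $D\subset[k-1]$, and let $V_D$ be the polynomial $GL_n$--module with character $r_D$, placed in degree $k$. The words $w\in[n]^k$ with $\Asc(w)=D$ represent the restriction of $V_D$ to $\Sn$. In particular, for a standard tableau $P$ of shape $\la\vdash n$, the multiplicity of $U^\la$ in $V_D$ is
\[
\#\{w\in[n]^k:\ \Asc(w)=D,\ P(c_w)=P\}.
\]
\end{thm}

\begin{proof}
Let $\alpha$ be the composition with partial sums $D$. The words with $\Asc(w)\subset D$ are the concatenations of weakly decreasing words of lengths $\alpha_1,\alpha_2,\dots$. By Lemma \ref{decreasing} and Solomon's theorem they represent
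\[
S_{\alpha_1}\otimes S_{\alpha_2}\otimes\cdots\simeq\bigoplus_{D'\subset D}V_{D'} .
\]
The result follows by inclusion--exclusion.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{words})]
Since $r_{\{1\}}=s_{(k-1,1)}$, Theorem \ref{ribbon} shows that the hooks of length $k$ represent $W_k$. By Lemma \ref{decreasing}, the harmonic weakly decreasing words of length $d$ represent $\HH_{n,d}$. The uniqueness of the hook factorization and Solomon's theorem give (a).

By Theorem \ref{ribbon}, the set of all words represents $T$. Let $Z$ be its series, and let $z(q)$ be the coefficient of the identity in $Z$. Only the identity has a one-row insertion tableau, so $z(q)$ is the Hilbert series of $T^{\Sn}$. Cut each word after its longest prefix $u$ with $c_u=1$. This shows that the words having no nonempty prefix of this kind have series $Z/z(q)$. By \eqref{old} they represent $NCHar_n$, which is (b).
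\end{proof}

The case $m=0$ of (a) is the Lusztig--Stanley formula. In the proof of Lemma \ref{decreasing}, the vectors $a$ with final list $\pi$ are those with $a_{\pi(1)}\ge\dots\ge a_{\pi(n)}$, strictly at the descents of $\pi$. Their generating function is $q^{\maj\pi}/(q;q)_n$. So $\pi=c_w$ for exactly one harmonic weakly decreasing word $w$, and $|w|=\maj\pi$.

Positive rules for the restriction of irreducible $GL_n$--modules to $\Sn$ were given by Narayanan \cite{N} for hook shapes and by Lee \cite{Le} for shapes with at most three columns. Theorem \ref{ribbon} extends the hook case to all ribbons, although it does not settle the problem for general shapes. It also covers the free Lie algebra.

\begin{cor}[The $\Sn$--module structure of the free Lie algebra]
The multiplicity of $U^\la$ in degree $k\ge1$ of the free Lie algebra on $x_1,\dots,x_n$ is the number of $w\in[n]^k$ with $P(c_w)=P$ and $\sum_{t\in\Asc(w)}t\equiv1\pmod k$.
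\end{cor}

\begin{proof}
By the theorem of Kra\'skiewicz and Weyman \cite{KW}, the $GL_n$--character of this component is the sum of the $s_{\sh(Q)}$ over the standard tableaux with $k$ boxes and $\maj Q\equiv1\pmod k$. This is the sum of the $r_D$ with $\sum_{t\in D}t\equiv1\pmod k$. Apply Theorem \ref{ribbon}.
\end{proof}

\end{document}
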